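\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb P}\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}\newcommand{\G}{\mathbb G}\newcommand{\kk}{\mathbf k}
\newcommand{\Ol}{\mathcal O}\newcommand{\Al}{\mathcal A}\newcommand{\El}{\mathcal E}
\newcommand{\Ll}{\mathcal L}\newcommand{\Ml}{\mathcal M}\newcommand{\Nl}{\mathcal N}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\aff}{\mathrm{aff}}\newcommand{\ant}{\mathrm{ant}}
\newcommand{\Autz}{\mathrm{Aut}^{\circ}}
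\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Res}{R}

\begin{document}
\title[Algebraic subgroups of $\Bir(C\times\p^2)$]{Maximal connected algebraic subgroups of $\Bir(C\times\p^2)$ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective curve of positive genus over an algebraically closed field of any characteristic. We determine the maximal connected algebraic subgroups of $\Bir(C\times\p^2)$ and decide which of them are conjugate. We also characterise the Mori Del Pezzo fibrations over $C$ whose connected automorphism group is non-trivial and maximal. This extends to all characteristics, and amends, results of Fong and Zimmermann in characteristic zero.
\end{abstract}

\maketitle
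\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The group $\Bir(X)$ of birational transformations of a ruled variety of dimension at least two is infinite-dimensional. A classical way to explore it is through its \emph{maximal connected algebraic subgroups}. These were found by Enriques for the plane \cite{Enr} and by Umemura for complex projective $3$-space \cite{Ume}. Blanc, Fanelli and Terpereau recovered Umemura's list with the Minimal Model Program (MMP) \cite{BFT}.

Let $C$ be a smooth projective curve of genus $g(C)\geq1$. Fong treated $\Bir(C\times\p^1)$ in \cite{Fon20}. The group $\Bir(C\times\p^2)$ was then studied by Fong \cite{Fon23} and by Fong and Zimmermann \cite{FZ}, using the MMP and the Sarkisov program for threefolds. Their list is stated in characteristic zero and has one undecided entry.

In this article the base field $\kk$ is algebraically closed of \emph{any} characteristic $p\geq0$. No small prime is excluded. Two difficulties appear when $p>0$: stabilisers may be non-reduced, and the generic fibre of a smooth threefold over $C$ need not be smooth. We work with this generic fibre, as a regular surface over the possibly imperfect field $\kk(C)$. We use neither resolution of singularities nor the MMP in dimension three.

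\subsection{Main results}

A \emph{double cover} $C'\to C$ is a morphism of degree two of smooth projective irreducible curves, possibly inseparable. If $Y'\to C'$ is a $\p^1$-bundle, then its Weil restriction $\Res_{C'/C}(Y')$ is a threefold birational to $C\times\p^2$, on which $\Autz(Y')$ acts.

Suppose that $g(C)=1$. For $\Ml\in\Pic^0(C)$, put $Y_\Ml=\p(\Ol_C\oplus\Ml)$. Let $\El_{r,0}$ be Atiyah's indecomposable bundle of rank $r$ and degree $0$ with a non-zero section, and put $\Al_{2,0}=\p(\El_{2,0})$. The sum map makes the symmetric power $C^{(r)}$ a $\p^{r-1}$-bundle over $C$. The surface $C^{(2)}$ is denoted by $\Al_{2,1}$ in \cite{FZ}.

\begin{theoremA}\label{thmA}
Let $g(C)\geq1$. A connected algebraic subgroup of $\Bir(C\times\p^2)$ is maximal if and only if it is conjugate to the group attached to one of the threefolds $X$ below. This group is $\Autz(Y')$ in lines \textup{(3)} and \textup{(11)}, where $X=\Res_{C'/C}(Y')$, and it is $\Autz(X)$ otherwise. Lines \textup{(4)--(11)} occur only if $g(C)=1$, and there $\Ll,\Ml\in\Pic^0(C)$.
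\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlll}
& $X$ & conditions & invariant\\ \hline
(1)& $C\times\p^2$ &&\\
(2)& $C\times\p^1\times\p^1$ &&\\
(3)& $\Res_{C'/C}(C'\times\p^1)$ & $C'\to C$ a double cover & $C'/C$\\ \hline
(4)& $\p_{C\times\p^1}(\Ol\oplus\Ml\boxtimes\Ol(b))$ & $b\geq0$, and $b\geq2$ if $\Ml\simeq\Ol_C$ & $(b,\Ml)$\\
(5)& $\Al_{2,0}\times\p^1$ &&\\
(6)& $C^{(2)}\times\p^1$ &&\\
(7)& $Y_\Ll\times_CY_\Ml$ & $\Ll^m\otimes\Ml^n\not\simeq\Ol_C$ if $\gcd(m,n)=1$ & $(\Ll,\Ml)$ mod $\GL_2(\Z)$\\
(8)& $\Al_{2,0}\times_CY_\Ml$ & $\Ml$ of infinite order & $\Ml$\\
(9)& $C^{(2)}\times_CY_\Ml$ & $\Ml^2\not\simeq\Ol_C$ & $\Ml^2$\\
(10)& $C^{(3)}$ &&\\
(11)& $\Res_{C'/C}(C'^{(2)})$ & $C'\to C$ an isogeny of degree $2$ & $C'/C$
\end{tabular}
\end{center}
Groups from different lines are not conjugate. Two groups from the same line are conjugate if and only if their invariants agree up to an automorphism of $C$.
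\end{theoremA}

The groups in lines (1)--(6) are not solvable. Those in lines (7)--(11) are commutative, with affine parts $\G_m^2$, $\G_a\times\G_m$, $\G_m$, $1$ and $1$.

Although the statement is uniform, the classes depend on $\kk$. Line (8) is empty over $\overline{\F}_p$. If $p=2$, the Frobenius morphism gives a member of line (3) for every $C$. This group does not act regularly on any projective model with smooth generic fibre (Remark~\ref{rem:wild}).

A \emph{Mori Del Pezzo fibration} is a terminal Mori fibre space $\pi\colon X\to C$ with $\dim X=3$. Its generic fibre is a regular Del Pezzo surface of Picard rank one, whose degree is called the degree of $\pi$. A fibration in quadrics determines a double cover $C'\to C$, see Section~\ref{s:8}.

\begin{theoremA}\label{thmB}
Let $\pi\colon X\to C$ be a Mori Del Pezzo fibration of degree $d$, where $g(C)\geq1$, and assume that $G=\Autz(X)$ is non-trivial.

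If $X$ is not birational to $C\times\p^2$, then $G$ is an elliptic curve and is maximal in $\Bir(X)$. Otherwise $d\in\{5,6,8,9\}$, and $G$ is maximal if and only if one of the following holds:
\begin{enumerate}
\item $d=8$ and $G\simeq\Autz(C')\times\PGL_2$;
\item $d=8$, $G$ is transitive on $C$, and the smooth locus of $\pi$ is $\Res_{C'/C}(C'^{(2)})$;
\item $d=9$ and $G\simeq\Autz(C)\times\PGL_3$;
\item $d=9$, $g(C)=1$ and $X\simeq\p(\El)$, where $\El$ is stable, or $\El=\Ol_C^{\oplus2}\oplus\Ml$ with $\Ml\in\Pic^0(C)$ non-trivial, or $\El=\Ol_C\oplus\Ll\oplus\Ml$ with $\Ll,\Ml$ as in line \textup{(7)}, or $\El=\El_{2,0}\oplus\Ml$ with $\Ml$ as in line \textup{(8)}.
\end{enumerate}
\end{theoremA}

For $p=0$, most of these families are due to \cite{Fon23,FZ}. Our statements differ from theirs in four respects.
\begin{enumerate}
\item[(a)] Line (11), and line (3) for an unramified cover of an elliptic curve, are missing from \cite[Theorem C]{FZ}. They are excluded there by \cite[Lemma 3.2]{FZ}, whose proof overlooks quadric fibrations without singular fibres. Line (11) corresponds to the sixth group in Blanc's list \cite[Theorem 5]{Bla}.
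\item[(b)] The groups of the fibrations of degree $6$, and that of $C^{(2)}\times_CC^{(2)}$, are listed as maximal in \cite{FZ}, but they are not. The former preserve a section (Proposition~\ref{p:56}). The latter preserves the diagonal, so that Lemma~\ref{l:commute} applies.
\item[(c)] The two stable $\p^2$-bundles over an elliptic curve are equivariantly birational (Lemma~\ref{l:P2}). So they are not superrigid, contrary to \cite[Theorem B]{FZ}.
\item[(d)] The case left open in \cite[Theorem A]{FZ}, a stable bundle of rank two plus a line bundle over a curve of genus at least two, does not occur.
\end{enumerate}

\subsection{Plan of the article}

Section~\ref{s:prel} sets up equivariant models. Our main external input is the classification of rational Mori fibre surfaces over imperfect fields \cite{BFSZ}. Section~\ref{s:8} identifies quadric fibrations with Weil restrictions.

Section~\ref{s:56} removes the degrees $5$ and $6$ by finding an invariant section. For $p=0$, this reflects the linearisability of the minimal actions of $\Z/5$ and $\Z/6$ in these degrees, see \cite{Bla}. For $p\in\{2,3,5\}$ the geometric generic fibre can be singular, and further arguments are needed.

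Sections~\ref{s:vert} and~\ref{s:trans} show that every maximal group is in the table. There we enlarge groups by unipotent subgroups, an idea used in \cite{Fon20,FZik,Kol}. Section~\ref{s:proof} proves maximality and the two theorems.

\subsection{Notations and conventions}
\begin{itemize}
\item We write $K=\kk(C)$. If $g(C)=1$, we fix an origin and identify $\Autz(C)$ with $C$.
\item Algebraic groups are smooth, and $\Autz(X)$ is the reduced neutral component of the automorphism scheme. Kernels, stabilisers and faithfulness are scheme-theoretic.
\item An algebraic subgroup of $\Bir(X)$ is an algebraic group with a faithful rational action on $X$. \emph{Maximal} means maximal among connected algebraic subgroups. Groups acting on different varieties are \emph{conjugate} if a birational map takes one to the other.
\item $X/G$ denotes the rational quotient, and $\p(\El)$ the bundle of lines in $\El$.
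\end{itemize}

\section{Preliminaries}\label{s:prel}

\subsection{Algebraic groups}

A connected algebraic group $G$ has a largest connected affine subgroup $G_\aff$ and a largest anti-affine subgroup $G_\ant$. The latter is central, $G/G_\ant$ is affine, and $G=G_\aff G_\ant$ \cite[Chapter 1]{BSU}. In particular, \emph{$G_\ant$ is central in every connected algebraic group containing $G$}.

If $p>0$, anti-affine groups are semi-abelian. If $p=0$, the unipotent part of an anti-affine group has dimension at most that of its abelian quotient \cite{Bri09}. We also use that every non-zero representation of a commutative affine group scheme over $\kk$ has an eigenvector.

\begin{lemma}\label{l:free}
Let $G$ be an extension of an abelian variety of dimension at most one by a torus, acting faithfully on a variety $Y$. Then a dense open subset of $Y$ is a $G$-torsor, and every $G$-linearised line bundle on $Y$ has a non-zero invariant rational section.
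\end{lemma}

\begin{proof}
If $p>0$, the Frobenius kernel of $G$ is $\mu_p^a\times\alpha_p^e$ with $e\leq1$. Hence, in any characteristic, the subgroup schemes of prime order of $G$ over an algebraically closed extension of $\kk$ are defined over $\kk$. A non-trivial stabiliser of the geometric generic point would contain such a subgroup, which would act trivially on $Y$. So the action is generically free. A linearised line bundle descends to the generic point of $Y/G$, where it is trivial.
\end{proof}

\begin{lemma}\label{l:central}
Let $T$ be a central torus of a connected algebraic subgroup $G\subset\Bir(X)$, such that the image of $G$ in $\Bir(X/T)$ is maximal. Then any connected algebraic subgroup $G'\supset G$ that centralises $T$ equals $G$.
\end{lemma}

\begin{proof}
The groups $G$ and $G'$ have the same image in $\Bir(X/T)$. Let $Z$ be the reduced neutral component of the kernel of $G'$ on $X/T$. It acts on the generic fibre of $X\rat X/T$, which is a $T$-torsor, through a homomorphism $Z\to T$ over $\kk(X/T)$. Every homomorphism to a torus is defined over $\kk$. Thus $Z=T$ and $\dim G'=\dim G$.
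\end{proof}

\subsection{Models and their generic fibres}

Let $G\subset\Bir(C\times\p^2)$ be a connected algebraic subgroup. Rational maps $\p^2\rat C$ are constant, so $G$ acts on $C$. We call $G$ \emph{vertical} if this action is trivial. Otherwise $g(C)=1$, and we call $G$ \emph{transitive}.

\begin{definition}
A \emph{model} of $G$ is a smooth $G$-threefold $X$, equivariantly birational to $C\times\p^2$ and projective over a $G$-stable dense open subset of $C$. We write $S=X_K$, a regular projective $K$-rational surface. A closed point of $S$ is \emph{invariant} if its closure in $X$ is $G$-stable.
\end{definition}

When $G$ is vertical, we shrink the open subset of $C$ without mention.

\begin{lemma}\label{l:models}
Models exist, and the following hold.
\begin{enumerate}
\item If $G$ is transitive, then $X$ is projective and its fibres over $C$ are integral and isomorphic to each other. An equivariant birational map of models that is an isomorphism on generic fibres is then an isomorphism.
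\item The blow-up of an invariant point of $S$, and every contraction $S\to S'$ onto a regular surface or curve, extend to equivariant morphisms of smooth $G$-varieties over $C$.
\item If $G$ is vertical, it is affine. If $G$ is transitive, $G/G_\aff\to C$ is an isogeny.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Bri22}, $G$ acts regularly on a normal projective threefold birational to $C\times\p^2$. After passing to a normalised graph, this threefold maps to $C$. Blow up the closure of the singular locus of the generic fibre, normalise, and repeat. These steps are equivariant because $G$ is smooth, and they lead to a regular generic fibre \cite{Lip}. The singular locus of the threefold is now $G$-stable and does not dominate $C$. We remove the fibres that meet it.

(1) Each property holds over a non-empty $G$-stable open subset of $C$, hence over $C$.

(2) The claim on blow-ups is clear. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, it suffices to extend $S\to S'$ to a contraction of $X$. If $G$ is vertical, we spread it out. If $G$ is transitive, extend the pull-back of a very ample bundle on $S'$ to a line bundle $\Nl$ on $X$. For $g\in G(\kk)$, the bundle $g^*\Nl\otimes\Nl^{-1}$ is numerically trivial on the rational surface $S$. So it is trivial on $S$, and comes from $C$ by (1). The open subset of $C$ over which $\Nl$ is relatively generated is therefore $G$-stable, and $\Nl$ defines the contraction. Its target is smooth, as its singular locus is $G$-stable and misses $S'$.

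(3) As $H^1(S,\Ol_S)=0$, the neutral component of $\Aut_{S/K}$ is affine. So a vertical anti-affine group is trivial. Apply this to the reduced neutral component of the kernel of $G$ on $C$.
\end{proof}

The next result is read off from the classification of Sarkisov links between regular surfaces. It is due to Iskovskikh \cite{Isk} over perfect fields, and to Bernasconi, Fanelli, Schneider and Zimmermann over arbitrary fields.

\begin{theorem}[\cite{BFSZ}]\label{t:BFSZ}
A regular $K$-rational Mori fibre space of dimension two is $\p^2_K$, a Hirzebruch surface $\F_n$, a quadric in $\p^3_K$ of Picard rank one, a Del Pezzo surface of degree $5$ or $6$ and Picard rank one, or a conic bundle over $\p^1_K$ of degree $5$ or $6$.
\end{theorem}

\begin{remark}\label{r:conic}
The last conic bundles are not minimal surfaces. Let $f$ be the class of a fibre. By Riemann--Roch, the class $-2K_S-3f$ (in degree $5$) or $-K_S-2f$ (in degree $6$) is effective, and it has negative square. So there is a negative curve $Z\equiv-\alpha K_S-\beta f$. We have $2\alpha=Z\cdot f\geq2$, since there is no section. By adjunction, $Z^2+K_S\cdot Z\geq-2h^0(\Ol_Z)\geq-4\alpha$. If $K_S\cdot Z\geq0$, then $2\beta\geq\alpha K_S^2$, which gives $Z^2+K_S\cdot Z\leq-\alpha^2K_S^2<-4\alpha$. Hence $Z$ is an exceptional curve of the first kind.
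\end{remark}

Suppose that $G$ is an elliptic curve. Let $D$ be the kernel of $G\to C$, and $F$ the fibre of $X$ over the origin. Then $X=G\times^DF$. The invariant closed points of $S$ correspond to the orbits $G/D_1\subset X$, where $D_1\subset D$, and have degree $|D|/|D_1|$. The following is a variant of an argument of Koll\'ar and Szab\'o \cite{KS}.

\begin{lemma}\label{l:down}
Let $X,X'$ be models of an elliptic curve $G$. If $X_K$ has an invariant point of degree $m$, then $X'_K$ has an invariant point of degree dividing $m$.
\end{lemma}

\begin{proof}
The normal bundle of an orbit $G/D_1$ is induced by a representation of $D_1$, so it has a $G$-stable line subbundle. The blow-up of this orbit thus contains an isomorphic orbit. Now $X_K\rat X'_K$ becomes a morphism after a sequence of blow-ups of invariant points.
\end{proof}

\subsection{Homogeneous projective bundles over an elliptic curve}\label{ss:hom}

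Let $g(C)=1$. We call $\p(\El)$ \emph{homogeneous} if $\Autz(\p(\El))$ is transitive on $C$. Suppose that a proper subbundle $\p(\El')$ is stable under a group transitive on $C$. Then $\mathcal Hom(\El',\El/\El')$ is invariant under translations, so $\El'$ and $\El$ have the same slope. The Harder--Narasimhan filtration then shows that $\El$ is semistable.

Let $\El$ have rank $r\in\{2,3\}$. By Atiyah's classification \cite{Ati}, valid in all characteristics, there are two possibilities up to a twist. Either $\El$ is stable of degree in $\{1,\dots,r-1\}$, and this degree determines $\p(\El)$. Or $\El$ is a direct sum of bundles $\El_{s,0}\otimes\Ml$ with $\Ml\in\Pic^0(C)$. Stable bundles are simple, so in the first case $\Autz(\p(\El))$ is an elliptic curve.

The curve $C$ acts faithfully on $C^{(r)}$ by translations, and induces multiplication by $r$ on the base. No section is stable, since a divisor of degree $r$ cannot be invariant under the group scheme $C[r]$ of order $r^2$. The bundle $C^{(r)}$ is of the first type \cite{Ati}, and $\Autz(C^{(r)})=C$.

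We write $J_\Ml$ for the extension of $C$ by $\G_m$ with class $\Ml\in\Pic^0(C)$. We write $J_a$ for the non-split extension of $C$ by $\G_a$, which is unique up to isomorphism over $C$. These groups are dense open subsets of $Y_\Ml$ and $\Al_{2,0}$.

\begin{lemma}[\cite{Mar,Fon20}]\label{l:P1}
The homogeneous $\p^1$-bundles are $C\times\p^1$, $Y_\Ml$ with $\Ml\not\simeq\Ol_C$, $\Al_{2,0}$ and $C^{(2)}$. Their groups $\Autz$ are $C\times\PGL_2$, $J_\Ml$, $J_a$ and $C$, and these are maximal. A connected algebraic subgroup of $\Bir(C\times\p^1)$ that is transitive on $C$ acts regularly on one of these bundles, and its equivariant birational maps between $\p^1$-bundles are isomorphisms.
\end{lemma}

\begin{proof}
The list follows from the discussion above. The affine part of $\Autz(\p(\El))$ is $\Aut(\El)/\G_m$, which gives the groups. A connected algebraic subgroup acts on a relatively minimal smooth surface. If it is transitive on $C$, then it has no finite orbit, so its equivariant birational maps have no base point. This also proves maximality.
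\end{proof}

\begin{lemma}\label{l:P2}
Let $X=\p(\El)$ be a non-trivial homogeneous $\p^2$-bundle. If $\El$ is stable, then $\Autz(X)$ is conjugate to $\Autz(C^{(3)})$. Otherwise $\Autz(X)$ preserves a section.
\end{lemma}

\begin{proof}
Suppose that $\El$ has degree zero. If it is a sum of line bundles, one of them occurs with multiplicity one. This summand gives an isolated section, which the connected group $\Autz(X)$ preserves. Otherwise $\El$ is a twist of $\El_{3,0}$ or of $\El_{2,0}\oplus\Ml$. It then has a unique line subbundle of degree zero that is not a direct summand.

It remains to relate the two stable cases. Take an isogeny $\varphi\colon C''\to C$ of degree $3$ and a line bundle $\Nl$ of degree $1$ on $C''$. The bundles $\varphi_*(\Nl^{\pm1})$ have rank $3$ and degree $\pm1$. For each $\Ml\in\Pic^0(C)$, there is a unique translation $t$ of $C''$ with $t^*\Nl\simeq\Nl\otimes\varphi^*\Ml$. These isomorphisms define actions of $\Pic^0(C)$ on $\p(\varphi_*\Nl)$ and $\p(\varphi_*(\Nl^{-1}))$ that are transitive on $C$. So these are the two stable $\p^2$-bundles. Sending a trivialisation of $\Nl$ along a fibre of $\varphi$ to its inverse defines an equivariant birational map between them.
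\end{proof}

\section{Del Pezzo fibrations of degree $8$}\label{s:8}

\begin{lemma}\label{l:quadric}
Let $S\subset\p^3_K$ be a regular $K$-rational quadric of Picard rank one. There is a quadratic field extension $K'/K$ such that the reduced scheme of lines on $S$ is $\Lambda\simeq\p^1_{K'}$. The smooth locus of $S$ is canonically isomorphic to $\Res_{K'/K}\Lambda$. Its complement is empty if $K'/K$ is separable, and is one point with residue field $K'$ otherwise.
\end{lemma}

\begin{proof}
A $K$-point of a regular surface is smooth, so $S$ has an equation $x_1x_2=q(x_0,x_3)$. If $q$ had a non-trivial zero, then $S$ would be $\p^1\times\p^1$ or would not be regular. After scaling, $q$ is therefore the norm of $z=x_0+\theta x_3$, for a quadratic field extension $K'=K(\theta)$. The separable case is classical.

Let $K'/K$ be inseparable. Then $S_{K'}$ is the cone $x_1x_2=z^2$, and the non-smooth point of $S$ is $\{x_1=x_2=0\}$. The lines of the cone are given by $[x_1:x_2:z]=[u^2:v^2:uv]$. Their Pl\"ucker coordinates are $0,u^2,v^2,uv,\theta u^2,\theta v^2$. These define a closed immersion of $\p^1_{K'}$ into the Grassmannian over $K$, with image $\Lambda$. The incidence relation is the graph of a $K'$-morphism $S^{\rm sm}_{K'}\to\Lambda$, and so gives a $K$-morphism $S^{\rm sm}\to\Res_{K'/K}\Lambda$. On $\{x_2\neq0\}$ this is the isomorphism onto $\Res_{K'/K}\A^1$ given by $u/v=z/x_2$. The same holds on $\{x_1\neq0\}$, and the two charts cover both sides.
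\end{proof}

\begin{proposition}\label{p:8}
Let $X$ be a model of $G$ whose generic fibre is such a quadric, and let $C'\to C$ be the double cover with function field $K'$. Then $G$ acts faithfully on a $\p^1$-bundle $Y'$ over a $G$-stable open subset of $C'$, and the smooth locus of $X\to C$ is equivariantly isomorphic to $\Res_{C'/C}(Y')$. Conversely, the groups in lines \textup{(3)} and \textup{(11)} have such a model.
\end{proposition}

\begin{proof}
The smooth group $G$ acts on the normalisation $Y'$ of the closure of $\Lambda$ in the relative Hilbert scheme, and on its Stein factorisation over $C$. The isomorphism of Lemma~\ref{l:quadric} is defined by incidence, so it is equivariant. The assertions hold at the generic point of $C$, hence over a $G$-stable open subset.

Conversely, $\Res_{K'/K}\p^1$ is the smooth locus of a quadric $S$ as above, and its complement has codimension two. So the direct image on $C$ of the anticanonical bundle of $\Res_{C'/C}(Y')$ is a $G$-linearised vector bundle over a $G$-stable open subset. The closure of the relative anticanonical embedding is a model with generic fibre $S$.
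\end{proof}

\section{Del Pezzo fibrations of degree $5$ and $6$}\label{s:56}

In this section $S$ is a regular $K$-rational Del Pezzo surface of Picard rank one and degree $d\in\{5,6\}$. As $d$ is square-free, $H=-K_S$ generates $\Pic(S)$. In particular, every member of $|H|$ is integral.

\begin{lemma}\label{l:link}
For any $x\in S(K)$, the blow-up of $x$ is a Del Pezzo surface. It is also the blow-up of a closed point $y$, which has degree $5$ on $\p^2_K$ if $d=5$, and degree $3$ on a quadric of Picard rank one if $d=6$.
\end{lemma}

\begin{proof}
We have $h^0(H)\geq d+1$, so the members of $|H|$ that are singular at $x$ move. Intersecting with them shows that an integral curve in $|nH|$ has multiplicity at most $nd/2$ at $x$.

If $d=6$, some $Z\in|H|$ has multiplicity $3$ at $x$. If $d=5$, then $h^0(2H)\geq16$, so some $Z\in|2H|$ has multiplicity at least $5$. This curve is integral, because members of $|H|$ have multiplicity at most $2$. Its multiplicity is thus exactly $5$.

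The strict transform satisfies $\tilde Z^2=K\cdot\tilde Z=-3$, respectively $-5$, so it contracts to a regular point of degree $3$, respectively $5$. The resulting surface has Picard rank one and degree $8$, respectively $9$, and Theorem~\ref{t:BFSZ} identifies it. Both extremal rays of the blow-up are negative against the canonical class.
\end{proof}

\begin{lemma}\label{l:noaff}
Neither $\G_{a,K}$ nor $\G_{m,K}$ acts non-trivially on $S$.
\end{lemma}

\begin{proof}
Such a group $\Gamma$ fixes a point $x\in S(K)$, namely a limit of the orbit of a $K$-point. By Lemma~\ref{l:link} and Blanchard's lemma, it acts on the plane or the quadric, and fixes $y$.

In $\p^2_K$, its fixed locus is a union of $K$-points and $K$-lines. So $y$ lies on a line, whose strict transform has anticanonical degree $3-5<0$. This is impossible.

On the quadric, $y$ is a smooth point. If $L$ is its residue field, then $y$ is an element of $\Lambda(L\otimes_KK')$, and $L\otimes_KK'$ is a field. The fixed points of $\Gamma$ on $\Lambda=\p^1_{K'}$ are $K'$-rational. So $y$ is $K$-rational, a contradiction.
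\end{proof}

\begin{lemma}\label{l:singular}
Suppose that $S$ is not smooth. Then $(d,p)$ is $(5,5)$, $(6,3)$ or $(6,2)$, and $S_{\overline K}$ is a Du Val Del Pezzo surface with $1$, $2$ or $3$ lines, respectively. These lines are numerically independent, and their complement is isomorphic to $\A^2$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:link}. If $y$ is inseparable, then $p=\deg y$, and geometrically $y$ has ideal $(u,v^p)$ in a smooth surface. Its blow-up has one singular point, of type $A_{p-1}$. Otherwise $d=6$, $p=2$ and the quadric is geometrically a cone. So $S_{\overline K}$ is a quintic with one $A_4$ point, or a sextic with one $A_2$ point or one $A_1$ point.

These surfaces are classified, see e.g.\ \cite{CT}. The $A_1$ sextic with four lines does not occur: two of its lines miss the node, and they form a Galois-stable divisor of negative square. In the remaining cases, the minimal resolution is the blow-up of $\p^2$ in, respectively,
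\begin{itemize}
\item four successive infinitely near points, exactly three of them on a line $\ell$;
\item three successive infinitely near points, exactly two of them on a line $\ell$;
\item three distinct points on a line $\ell$.
\end{itemize}
In each case the negative curves are the components of the total transform of $\ell$, and they form a basis of the Picard group. The lemma follows.
\end{proof}

\begin{proposition}\label{p:56}
Let $X$ be a model of $G$ with generic fibre $S$. Then $G$ is trivial or an elliptic curve, and $S$ has an invariant $K$-point.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas~\ref{l:noaff} and~\ref{l:models}(3). We may assume that $G$ is an elliptic curve and write $X=G\times^DF$. We look for a point of $F$ fixed by the group scheme $D$.

We have $F_{\overline K}\simeq S_{\overline K}$. A $D(\kk)$-orbit of curves on $F$ sweeps out a divisor of $X$, so its sum is numerically proportional to $K_F$. Note also that a $D(\kk)$-stable open subset of $F$ is $D$-stable.

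\smallskip
\emph{Step 1: $d=5$ and $|D|$ is a power of $5$.} We use Chern numbers, in the spirit of \cite{Hau}. Let $Z\subset\p(T_X)$ be a $G$-stable subvariety and let $\Nl$ be a relatively very ample $G$-linearised line bundle. The direct image of $\Nl|_Z$ on $C$ is induced by a representation of $D$. An eigenvector gives an invariant divisor on $Z_K$ in the class of $\Nl$.

The bundle $\Ol(1)$ is a difference of two such bundles, as $-K_X$ is relatively ample. By induction, its top self-intersection on $\p(T_X)_K$ is an integral combination of degrees of $G$-orbits. This number is $(c_1(X)^2-c_2(X))\cdot F$. Riemann--Roch on $X$ gives $(c_1(X)^2+c_2(X))\cdot F=12\chi(\Ol_F)=12$, so the number is $2\cdot5-12=-2$. All orbit degrees are powers of $5$. Hence one of them is $1$.

\smallskip
\emph{Step 2: $S$ is smooth.} Since $K_F$ is primitive, each $D(\kk)$-orbit of lines has size divisible by $d$. If $d=5$, then $D$ is an abelian subgroup of the \'etale group $\Aut_F=\mathrm{Sym}_5$, of order divisible by $5$. So $D\simeq\Z/5$ and Step 1 applies.

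If $d=6$, the abelian group $D(\kk)$ is transitive on the hexagon of lines, so some $\sigma\in D(\kk)$ induces a rotation of order $6$. On the complement $\G_m^2$ of the hexagon, $\sigma$ is a translation composed with a group automorphism $\sigma_0$ satisfying $\det(1-\sigma_0)=1$. Its fixed scheme there is one reduced point. As $D$ commutes with $\sigma$, it fixes this point.

\smallskip
\emph{Step 3: $S$ is not smooth.} Let $D'$ be the prime-to-$p$ part of $D$. By Lemma~\ref{l:singular}, the lines of $F$ form a single $D(\kk)$-orbit. If $d=6$, this forces $D'\neq1$. If $d=5$, we may assume $D'\neq1$ by Step 1.

The group $D'$ acts on the complement $\A^2$ of the lines. By the Jung--van der Kulk theorem it is conjugate to a group of affine or of triangular maps. Its order is prime to $p$, so it is linearisable. Its fixed scheme in $\A^2$ is thus a reduced point or a line. In the first case, $D$ fixes this point.

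In the second case, a non-trivial $\sigma\in D'$ fixes pointwise a curve $Z\subset S$. Embed $S$ anticanonically in $\p^d_K$. The curve $Z$ lies in an eigenspace of $\sigma$. Hyperplane sections of $S$ are integral, so $Z$ is a hyperplane section and this eigenspace is a hyperplane. Hence $\sigma$ preserves every line through some $K$-point $c$. The surface $S$ is not a cone with vertex $c$, since its $K$-points are smooth. So the projection from $c$ maps $S$ with degree at least $2$ onto a non-degenerate surface of $\p^{d-1}$. That surface has degree at least $d-2$. Therefore $d\geq2(d-2)$, which contradicts $d\geq5$.
\end{proof}

\begin{corollary}\label{c:three}
Every connected algebraic subgroup of $\Bir(C\times\p^2)$ has a model whose generic fibre is $\p^2_K$, a Hirzebruch surface, or a quadric of Picard rank one.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:models}, there is a model with minimal generic fibre. By Theorem~\ref{t:BFSZ} and Remark~\ref{r:conic}, only the Del Pezzo surfaces of degree $5$ and $6$ have to be removed. Apply Lemma~\ref{l:link} to the point given by Proposition~\ref{p:56}.
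\end{proof}

\section{When the group acts trivially on the base}\label{s:vert}

Let $G$ be vertical, with a model as in Corollary~\ref{c:three}. We call the action \emph{irreducible} in the following cases:
\begin{itemize}
\item $S=\p^2_K$ and $G$ preserves no $K$-point and no $K$-line;
\item $S=\p^1_K\times\p^1_K$ and $G$ fixes no $K$-point of either factor;
\item $S$ is a quadric of Picard rank one and $G$ fixes no $K'$-point of $\Lambda$.
\end{itemize}

\begin{proposition}\label{p:vert}
If the action is irreducible, then $G$ is conjugate to a subgroup of the affine part of the group in line \textup{(1)}, \textup{(2)} or \textup{(3)}, respectively. Otherwise $G$ is not maximal.
\end{proposition}

\begin{proof}
Let $L$ be $K$ or $K'$, and let $G_L\to\PGL_{n,L}$ preserve no proper $L$-linear subspace. We show that this homomorphism is conjugate to one defined over $\kk$, which proves the first claim. The radical of $G$ is split solvable, so it fixes an $L$-point. It then fixes the whole $G_L$-orbit of that point, which is geometrically irreducible and spans $\p^{n-1}$. So the radical acts trivially. The homomorphism thus comes from an irreducible $L$-representation of a simply connected semisimple $\kk$-group. Such a representation is determined by its highest weight, and is defined over $\kk$.

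Suppose that the action is not irreducible. Then $G_K$ normalises a non-zero $K$-vector group $V$ of automorphisms of $S$, and acts linearly on it. Indeed, if $S=\F_n$ with $n\geq1$, take the unipotent radical of $\Aut(\F_n)$. In the other cases, take the unipotent radical of the stabiliser of the invariant point or line. Now $V(K)$ is a rational $G$-module of infinite dimension over $\kk$. It has submodules $W$ of arbitrarily large finite dimension. The images of the groups $W\rtimes G$ in $\Bir(X)$ contain $G$ and have unbounded dimension.
\end{proof}

\section{When the group acts transitively on the base}\label{s:trans}

In this section $g(C)=1$ and $G$ is transitive.

\begin{definition}
A \emph{tower} for $G$ is a model $X$ with equivariant $\p^1$-bundles $X\to Y\to C$ and a marked $G$-stable section of $X\to Y$. The complement $X^\circ$ of this section is a torsor over $Y$ under a $G$-linearised line bundle, which we denote by $\Nl$.
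\end{definition}

\subsection{Reduction to towers}

\begin{proposition}\label{p:tower}
One of the following holds:
\begin{enumerate}
\item $G$ is not solvable and is conjugate to a subgroup of a group in lines \textup{(1)--(6)};
\item $G$ is conjugate to a group in line \textup{(10)} or \textup{(11)};
\item $G$ is solvable and has a tower.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a model as in Corollary~\ref{c:three}. Note that a connected solvable group acting on a trivial projective bundle preserves a constant section.

Let $S$ be a quadric of Picard rank one, and let $Y'$ be as in Proposition~\ref{p:8}. If $Y'$ has a $G$-stable section, then $S$ has an invariant $K$-point, and projecting from it leads to $S=\p^2$. Otherwise Lemma~\ref{l:P1} leaves two cases. Either $G$ is the group of line (11), or it is a non-solvable subgroup of the group of line (3).

Let $S=\p^2$, so that $X$ is a homogeneous $\p^2$-bundle. If there is a $G$-stable section, blowing it up leads to $S=\F_1$. Otherwise, by Lemma~\ref{l:P2}, $G$ is conjugate to the group of line (10) or is a non-solvable subgroup of the group of line (1).

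If $S=\F_n$ with $n\geq1$, the ruling and the negative section give a tower. If $S=\F_0$, then $X=Y_1\times_CY_2$ for homogeneous $\p^1$-bundles $Y_i$, and a $G$-stable section of either factor gives a tower. Suppose that neither factor has one. Then either $G$ is a non-solvable subgroup of the group of line (2) or (6), or $Y_1=Y_2=C^{(2)}$. In the last case, the two homomorphisms $G\to\Autz(C^{(2)})$ agree after multiplication by $2$. So they are equal, $G$ is an elliptic curve, and the diagonal gives a tower.

It remains to treat a non-solvable $G$ acting on one of these towers. The kernel of $G$ on $Y$ is solvable, so $Y=C\times\p^1$ and $G$ maps onto $C\times\PGL_2$. Hence $\Nl=\Ml\boxtimes\Ol(b)$ with $\Ml\in\Pic^0(C)$. We have $b\geq0$, because the marked section has non-positive self-intersection in $S$. The class of $X^\circ$ is a $G$-invariant element
\[
\xi\in H^1(Y,\Nl)=H^1(C,\Ml)\otimes H^0(\p^1,\Ol(b)).
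\]
If $\xi\neq0$, then $\Ml$ is trivial and $\xi$ defines a $\PGL_2$-stable effective divisor of degree $b$ on $\p^1$. So $b=0$ and $X=\Al_{2,0}\times\p^1$. If $\xi=0$, then $X=\p(\Ol\oplus\Nl)$. This is in line (2) or (4), or it is $C\times\F_1$, which contracts equivariantly to $C\times\p^2$.
\end{proof}

\subsection{Solvable groups}

\begin{lemma}\label{l:commute}
Suppose that $G$ is semi-abelian and has a tower. Then $G$ commutes with a group $\G_a$ of translations by rational sections of $\Nl$, or $X^\circ\to Y$ has a $G$-stable section. In the second case $X^\circ$ is the total space of $\Nl$, and $G$ commutes with the group $\G_m$ of fibrewise homotheties.
\end{lemma}

\begin{proof}
The kernel $G_0$ of $G$ on $Y$ is affine and commutative. It is the product of a diagonalisable group scheme $\mu$ and a unipotent one. The unipotent factor acts trivially on $\Nl$, and $\mu$ acts by a character. If this character is trivial, then $\Nl$ is $G/G_0$-linearised. Lemma~\ref{l:free} gives an invariant rational section, whose multiples form the group $\G_a$. Otherwise the fixed scheme of $\mu$ in $X^\circ$ is a section over $Y$. It is $G$-stable because $G$ is commutative.
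\end{proof}

\begin{lemma}\label{l:rank1}
Suppose that $G$ is an extension of an elliptic curve $E$ by $\G_m$. Then $E$ acts faithfully on a homogeneous $\p^1$-bundle $Y$ birational to $X/\G_m$. There exists $\Ml\in\Pic^0(C)$ whose pull-back to $E$ is the class of the extension. For each such $\Ml$, the group $G$ is conjugate to $E\times_CJ_\Ml$ acting on $Y\times_CY_\Ml$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:free}, $E$ acts faithfully on $X/\G_m$. This surface is birational to $C\times\p^1$ by L\"uroth's theorem over $K$, so Lemma~\ref{l:P1} gives $Y$. The bundle $\Ml$ exists because $E\to C$ is an isogeny. Over a dense open subset of $Y$, both $X$ and $Y\times_CJ_\Ml$ are birationally $G$-equivariant $\G_m$-torsors. Their difference is an $E$-linearised line bundle. An invariant rational section of it, given by Lemma~\ref{l:free}, is an equivariant birational map between them.
\end{proof}

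In lines (7)--(9), we have $X=Y\times_CY_\Ml$, and we work with the commutative group $\Autz(Y)\times_CJ_\Ml$. We show in Proposition~\ref{p:max2} that it is maximal, so it equals $\Autz(X)$.

\begin{proposition}\label{p:solv}
If $G$ is solvable and maximal, then it is conjugate to a group in lines \textup{(7)--(11)}.
\end{proposition}

\begin{proof}
Observe first that a commutative subgroup $G_1\subset G$ with a dense orbit is isomorphic to that orbit. The kernel of $G_1\to C$ is then open in an integral fibre, so it is smooth and connected.

Suppose that $G$ is semi-abelian. Then $\dim G\leq3$ by Lemma~\ref{l:free}.
\begin{itemize}
\item If $\dim G=1$, then $G$ has no tower, by Lemma~\ref{l:commute}. Proposition~\ref{p:tower} gives line (10) or (11).
\item If $\dim G=2$, Lemma~\ref{l:rank1} embeds $G$ in $\Autz(Y)\times_CJ_\Ml$. So $E=\Autz(Y)$ and $Y=C^{(2)}$. The class of the extension is $[2]^*\Ml=\Ml^2$. If it were trivial, we could take $\Ml=\Ol_C$, and $G$ would lie in the group of line (6). So $G$ is in line (9).
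\item If $\dim G=3$, then $G=J_\Ll\times_CJ_\Ml$ acts on itself. If $\Ll^m\otimes\Ml^n$ were trivial for some coprime $m,n$, we would have $G=J\times\G_m\subset J\times\PGL_2$ for some $J$. So $G$ is in line (7).
\end{itemize}

Suppose now that $G_\aff$ is not a torus. It has a normal subgroup $U\simeq\G_a$, which is normal in $G$. Put $N=G_\ant$.

We claim that a $U$-invariant function $f$ lying in a finite-dimensional rational $G$-submodule of $\kk(X)$ is constant. If not, let $W$ be the $G$-module generated by $1,f,\dots,f^n$. It consists of $U$-invariant functions. Let $w\in W$ act by $x\mapsto w(x)\cdot x$, with $w(x)$ viewed in $U$. Since $G$ acts on $U$ by a character, this gives a rational action of a semidirect product $W\rtimes G$. The stabiliser in $U$ of the generic point is finite, so only finitely many $w$ act trivially. The image thus contains $G$ and has dimension greater than $n$, against maximality.

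By the claim and Rosenlicht's theorem, $G$ has a dense orbit $G/P$. The variety $G/PUN$ is homogeneous under the solvable affine group $G/N$, so it is affine. By the claim, it is a point. Hence the commutative group $G_1=UN$ has a dense orbit, and we identify $X$ birationally with $G_1$.

If $U\cap N=1$, then $X$ is birational to $N\times\A^1$. As $G$ centralises $N$ and normalises $U$, it lies in $N\times(\G_a\rtimes\G_m)\subset N\times\PGL_2$, against maximality.

So $U\cap N\neq1$, and then $N$ contains a copy of $\G_m$. Indeed, if $p>0$, then $N$ is semi-abelian of dimension two. If $p=0$, then $N=G_1$ has dimension three, and its unipotent part has dimension at most one. Thus $G_1=J\times_CJ_\Ml$, where $J$ is an extension of $C$ by $\G_a$. This extension is not split, as otherwise $N\subset J_\Ml$ would meet $U$ trivially. Characters of $G_1$ are trivial on $\G_m\subset N$, so $\Ml$ has infinite order. Hence $G_1$ is the group of line (8). Since $\G_m$ is central in $G$, Lemmas~\ref{l:central} and~\ref{l:P1} give $G=G_1$.
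\end{proof}

\section{Proof of Theorem A and Theorem B}\label{s:proof}

\subsection{Maximality}

\begin{proposition}\label{p:max1}
The groups in lines \textup{(1)--(6)} are maximal.
\end{proposition}

\begin{proof}
Let $G$ be such a group. Let $S$ be the generic fibre of $X$, or the associated quadric in line (3). If $S$ is smooth, put $\tilde S=S$. Otherwise let $\tilde S$ be the blow-up of the non-smooth point $\{x_1=x_2=0\}$. In that case $[x_1:x_2]$ is a morphism $\tilde S\to\p^1$, and $\PGL_2$ is transitive on its target. In all cases, $G_\aff$ has no fixed point on $\tilde S_{\overline K}$.

Let $G\subset G'$, and take a model $X'$ of $G'$ with minimal generic fibre $S'$. The base points of $\tilde S\rat S'$ are fixed by $G_\aff$, so this map is a morphism. Hence $S'=S$, except in line (4) with $b=1$. There $X'=\p(\Ol_C^{\oplus2}\oplus\Ml^{\pm1})$ with $\Ml$ non-trivial, by Lemma~\ref{l:models}(1). The group $G'$ preserves the section given by the last summand, and we blow it up. So $G'$ always has a model with generic fibre $S$.

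If $G'$ is vertical, we are in lines (1)--(3) and its action is irreducible. Proposition~\ref{p:vert} gives $G'=G$.

If $G'$ is transitive, then so is $G$. In line (3) this is because $G'$ is transitive on $C'$, which forces $g(C')=1$. By Lemmas~\ref{l:models}(1) and~\ref{l:P1}, the group $G'$ acts regularly on $X$, or on $C'\times\p^1$ in line (3). Again $G'=G$.
\end{proof}

\begin{remark}\label{rem:wild}
In line (3) with $C'/C$ inseparable, the proof shows that the generic fibre of any model is $S$ or $\tilde S$. Neither is smooth: geometrically, $S$ is a cone and $\tilde S$ has a chart $tx_1^2=z^2$.
\end{remark}

\begin{proposition}\label{p:max2}
The groups in lines \textup{(7)--(11)} are maximal.
\end{proposition}

\begin{proof}
Let $G$ be such a group, with maximal torus $T$, and suppose that $G\subsetneq G'$. In lines (7)--(9), the quotient $X/T$ is $C$, $\Al_{2,0}$ or $C^{(2)}$, and the image of $G$ in $\Bir(X/T)$ is maximal. By Lemma~\ref{l:central},
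\begin{equation}\tag{$*$}\label{star}
\text{no connected algebraic subgroup strictly containing $G$ centralises $T$.}
\end{equation}
In line (8), the group $J_\Ml$ is anti-affine. So $T\subset G_\ant$ is central in $G'$, a contradiction.

In the other lines, $G$ is semi-abelian, and $G'_\aff\neq T$ by Lemma~\ref{l:models}(3). A Borel subgroup $B\supset T$ of $G'_\aff$ therefore differs from $T$. The solvable group $G''=BG_\ant$ strictly contains $G$. By Proposition~\ref{p:tower}, it has a tower $X''\to Y\to C$.

\smallskip
\emph{Lines \textup{(7)} and \textup{(9)}.} By \eqref{star}, the unipotent radical $U$ of $B$ is non-trivial. By \eqref{star} again, the one-parameter group given by Lemma~\ref{l:commute} lies in $G$. So it is the group $\G_m$ of homotheties of $\Nl$, and $Y$ is birational to $X/\G_m$.

The image $G/\G_m$ of $G$ in $\Bir(Y)$ is maximal by Lemma~\ref{l:P1}. Indeed, it is $\Autz(C^{(2)})$ in line (9). In line (7) it is $J_{\Ll^m\otimes\Ml^n}$ acting with a dense orbit, for some coprime $m,n$. Hence $G''$ has the same semi-abelian image, and $U$ acts trivially on $Y$. It acts on $\Nl$ by translations, so $H^0(Y,\Nl)\neq0$. An eigenvector of $G$ in this space gives a character of $G$ that restricts to the identity on $\G_m$. So a primitive character of $T$ extends to $G$. The conditions in lines (7) and (9) exclude precisely this.

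\smallskip
\emph{Line \textup{(10)}.} The elliptic curve $G$ has an orbit of degree at most two in $Y$. If $Y\neq C^{(2)}$, it preserves a section. If $Y=C^{(2)}$, take the orbit of a subgroup scheme of order two of $C$, viewed as a divisor. The marked section lifts this orbit to $X''$. By Lemma~\ref{l:down}, the generic fibre of $C^{(3)}=\p(\El)$ has an invariant point of degree at most two. Its linear span gives a proper subbundle of $\El$ with the same slope, see \S\ref{ss:hom}. This contradicts stability.

\smallskip
\emph{Line \textup{(11)}.} Here $G\to C'$ is multiplication by $2$, and $G\to C$ has degree $8$. Let $S$ be the quadric of Proposition~\ref{p:8}. Its $K$-points are smooth, so they correspond to the sections of $C'^{(2)}\to C'$. None of these is $G$-stable. By Lemma~\ref{l:down}, $Y$ has no $G$-stable section, so $Y=C^{(2)}$.

The kernel $D_0$ of $G$ on $Y$ then has order $8/4=2$. It fixes pointwise the marked section, which is a curve $\p^1_K\subset X''_K$. The map $X''_K\rat S$ is defined at all but finitely many points of this curve, so $D_0$ fixes a $K$-point of $S$. Now $D_0\subset G[2]$ acts non-trivially on $\Lambda=\p^1_{K'}$ over $K'$, and we have found a $K'$-point that it fixes. Its fixed scheme in $\Lambda$ is finite and $G$-stable. So this point gives a $G$-stable section of $C'^{(2)}$, a contradiction.
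\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Propositions~\ref{p:vert}, \ref{p:tower} and~\ref{p:solv}, every maximal group is in the table. The converse is given by Propositions~\ref{p:max1} and~\ref{p:max2}.

It remains to determine the conjugacy classes. A conjugating map induces an automorphism of $C$. Conversely, pulling back the data by an automorphism of $C$ gives a conjugate group. Note that the automorphism $-1$ exchanges $\Ml$ and $\Ml^{-1}$.

Consider a conjugating map over $C$ between groups of lines (1)--(6). As in the proof of Proposition~\ref{p:max1}, it is an isomorphism between the surfaces $\tilde S$. This separates lines (1), (2) and (3), and recovers $K'/K$ in line (3). If $g(C)=1$, then outside line (3) the map is an isomorphism of the threefolds. For $b\geq1$, the normal bundle of the negative section determines $(b,\Ml)$. A threefold $Y\times\p^1$ determines $Y$ through its two rulings, and $Y_\Ml$ determines $\Ml^{\pm1}$.

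The groups of lines (7)--(11) are the solvable ones. They are separated by $G_\aff$, and by the degree of $G\to C$, which is $9$ in line (10) and $8$ in line (11). In lines (7) and (8), $G$ acts birationally on itself, so two such groups are conjugate exactly when they are isomorphic. This gives the stated invariants. In line (9), the group determines its extension class $\Ml^2$ up to $\Aut(C)$, and this class determines the action by Lemma~\ref{l:rank1}. In line (11), the cover is $G/G[2]\to C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The generic fibre $S$ is geometrically normal by \cite{FS}, so $H^1(S,\Ol_S)=0$ by \cite{HW}. Hence rational maps $S\rat C_K$ are constant, and $\Bir(X)$ acts on $C$. As in Lemma~\ref{l:models}(3), its vertical connected algebraic subgroups are affine.

Suppose that $\Bir(X)$ contains $\G_a$ or $\G_m$. By Rosenlicht's cross-section theorem, $S$ is birational to $Z\times\p^1$ for a regular projective curve $Z$, and $H^1(Z,\Ol_Z)=0$. So $Z$ is a conic, and it has a $K$-point by Tsen's theorem. Then $X$ is birational to $C\times\p^2$. Therefore, if $X$ is not birational to $C\times\p^2$, every non-trivial connected algebraic subgroup of $\Bir(X)$ is an elliptic curve, and is maximal.

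Assume now that $X$ is birational to $C\times\p^2$. Theorem~\ref{t:BFSZ} gives $d\in\{5,6,8,9\}$. If $d\in\{5,6\}$, then $G$ is an elliptic curve with an invariant $K$-point, by Proposition~\ref{p:56}. By Lemma~\ref{l:down} it is not in line (10) or (11), so it is not maximal. If $d\in\{8,9\}$ and $G$ is vertical, Proposition~\ref{p:vert} and Theorem~\ref{thmA} show that $G$ is maximal exactly in cases (1) and (3) of the statement.

Let $G$ be transitive, so that $X$ is smooth and is a model of $G$. If $d=8$, then $G\subset\Autz(Y')$ by Proposition~\ref{p:8}, with equality if $G$ is maximal. The bundles $C'\times\p^1$ and $C'^{(2)}$ give cases (1) and (2). For the other two types, $\Autz(Y')$ has dimension two, and its abelian quotient has degree $2$ over $C$. The only two-dimensional groups of the table are in line (9), where this degree is $4$.

If $d=9$, then $X=\p(\El)$ with $\El$ as in \S\ref{ss:hom}, and $G_\aff=\Aut(\El)/\G_m$. The trivial bundle, the stable bundles and $\Ol_C^{\oplus2}\oplus\Ml$ give lines (1), (10) and (4). A sum $\Ol_C\oplus\Ll\oplus\Ml$ of pairwise non-isomorphic line bundles gives $J_\Ll\times_CJ_\Ml$. The bundle $\El_{2,0}\oplus\Ml$ with $\Ml\not\simeq\Ol_C$ gives $J_a\times_CJ_\Ml$. Both groups have a dense orbit, so they are maximal exactly under the conditions of lines (7) and (8). Finally, for $\El_{2,0}\oplus\Ol_C$ and $\El_{3,0}$, the group $G_\aff$ is solvable with unipotent radical of dimension at least two. No such group is in the table.
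\end{proof}

\begin{thebibliography}{BFSZ}
\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).
\bibitem[BFSZ]{BFSZ} F. Bernasconi, A. Fanelli, J. Schneider, S. Zimmermann, \emph{Explicit Sarkisov program for regular surfaces over arbitrary fields and applications}, arXiv:2404.03281.
\bibitem[Bla]{Bla} J. Blanc, \emph{Linearisation of finite abelian subgroups of the Cremona group of the plane}, Groups Geom. Dyn. 3 (2009).
\bibitem[BFT]{BFT} J. Blanc, A. Fanelli, R. Terpereau, \emph{Connected algebraic groups acting on three-dimensional Mori fibrations}, arXiv:1912.11364.
\bibitem[Bri09]{Bri09} M. Brion, \emph{Anti-affine algebraic groups}, J. Algebra 321 (2009).
\bibitem[Bri22]{Bri22} M. Brion, \emph{On models of algebraic group actions}, Proc. Indian Acad. Sci. Math. Sci. 132 (2022).
\bibitem[BSU]{BSU} M. Brion, P. Samuel, V. Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, CMI Lecture Series in Mathematics 1, 2013.
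\bibitem[CT]{CT} D. Coray, M. Tsfasman, \emph{Arithmetic on singular Del Pezzo surfaces}, Proc. London Math. Soc. 57 (1988).
\bibitem[Enr]{Enr} F. Enriques, \emph{Sui gruppi continui di trasformazioni cremoniane nel piano}, Rend. Accad. Lincei (1893).
\bibitem[FS]{FS} A. Fanelli, S. Schr\"oer, \emph{Del Pezzo surfaces and Mori fiber spaces in positive characteristic}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem[Fon20]{Fon20} P. Fong, \emph{Connected algebraic groups acting on algebraic surfaces}, arXiv:2004.05101.
\bibitem[Fon23]{Fon23} P. Fong, \emph{Automorphism groups of $\p^1$-bundles over geometrically ruled surfaces}, arXiv:2310.19597.
\bibitem[FZik]{FZik} P. Fong, S. Zikas, \emph{Connected algebraic subgroups not lying in a maximal one}, arXiv:2201.09682.
\bibitem[FZ]{FZ} P. Fong, S. Zimmermann, \emph{Automorphism groups of Mori Del Pezzo fibrations over an irrational curve}, arXiv:2603.26416.
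\bibitem[Hau]{Hau} O. Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. 155 (2019).
\bibitem[HW]{HW} F. Hidaka, K. Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. 4 (1981).
\bibitem[Isk]{Isk} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).
\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Automorphisms of unstable $\p^1$-bundles}, arXiv:2405.18201.
\bibitem[KS]{KS} J. Koll\'ar, E. Szab\'o, \emph{Fixed points of group actions and rational maps}, appendix to an article of Z. Reichstein and B. Youssin, Canad. J. Math. 52 (2000).
\bibitem[Lip]{Lip} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).
\bibitem[Mar]{Mar} M. Maruyama, \emph{On automorphism groups of ruled surfaces}, J. Math. Kyoto Univ. 11 (1971).
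\bibitem[Ume]{Ume} H. Umemura, \emph{On the maximal connected algebraic subgroups of the Cremona group II}, Adv. Stud. Pure Math. 6 (1985).
\end{thebibliography}
\end{document}
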